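\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subproblem}[theorem]{Subproblem}

\newcommand{\OO}{\tilde{O}}
\newcommand{\OOO}{O^*}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dhat}{\widehat{d}}
\newcommand{\dd}{\tilde{d}}
\newcommand{\etal}{\emph{et al.}}
\def\Frechet{Fr\'{e}chet}
\def\Jejcic{Jej\v{c}i\v{c}}

\title{An Optimal Algorithm for Reverse Shortest Path in Unit-Disk Graphs,
and Near-Linear Algorithms for Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Huang (SoCG'25) solved the reverse shortest path problem in
unweighted unit-disk graphs in $\OO(n^{9/8})$ time, and several related
problems in $\OO(n^{8/7})$ or $\OOO(n^{6/5})$ time. We give a Las Vegas
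algorithm for unweighted unit-disk graphs that runs in $O(n\log n)$ time,
which is optimal. We also give a general reduction from reverse shortest path
to breadth-first search in induced subgraphs. It loses only a polylogarithmic
factor and needs neither a parallel algorithm nor distance selection. The
reduction yields $\OO(n)$-time algorithms for unweighted disk graphs, segment
proximity graphs (with no assumption on the spread), visibility graphs over
1.5-dimensional terrains, and weighted unit-disk graphs of polynomial spread.
\end{abstract}

\section{Introduction}

Megiddo's \emph{parametric search}~\cite{Meg} converts a decision algorithm
into an optimization algorithm at a polylogarithmic cost, provided that an
efficient parallel algorithm is available. \emph{Reverse shortest path}
problems are a standard example where none is known. Here we are given a graph
$G_r$ that gains edges as a real parameter $r$ grows, two distinct vertices
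$s,t$, and a bound $\lambda$. We want the smallest value $r^*$ for which the
distance from $s$ to $t$ in $G_{r^*}$ is at most $\lambda$.

For each of the geometric graphs below, breadth-first search (BFS) or
Dijkstra's algorithm decides whether $r^*\le r$ in near-linear time. The
published algorithms for finding $r^*$ are slower by a polynomial
factor.\footnote{The $\OO$ notation suppresses polylogarithmic factors, and
$\OOO$ suppresses $n^{o(1)}$ factors. We work in the real RAM model. The
\emph{spread} of a set is the ratio of its largest to its smallest pairwise
distance.}

\paragraph{Unit-disk graphs.}
The vertices form a set $P$ of $n$ points in the plane, and $G_r(P)$ joins $p$
and $q$ when $|pq|\le r$. In the unweighted problem, $r^*$ is the least
possible longest edge of an $s$-to-$t$ path with at most $\lambda$ edges. The
decision problem takes $O(n\log n)$ time~\cite{CJ}, and linear time after
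sorting~\cite{CS}. For the optimization problem, the $\OO(n^{4/3})$ bound of
Cabello and \Jejcic~\cite{CJ} was lowered to $\OO(n^{5/4})$ by Wang and
Zhao~\cite{WZ}, to $\OOO(n^{6/5})$ by Kaplan \etal~\cite{KKSS}, and to
$\OO(n^{9/8})$ by Chan and Huang~\cite{CH}. In the weighted problem, the edge
$pq$ has length $|pq|$.

\paragraph{Disk graphs and segment proximity graphs.}
The vertices are arbitrary disks~\cite{KKSS}, or pairwise disjoint
segments~\cite{AKS,AKKS}. Two of them are adjacent in $G_r$ when their
distance is at most $r$.

\paragraph{Visibility graphs over 1.5-dimensional terrains.}
The vertices are points on an $x$-monotone polygonal chain, and $n$ is the
total input size. Each point carries a tower of height $r$. Two points are
adjacent in $G_r$ when the segment between the tips of their towers never
passes below the chain~\cite{AKS,KSS24}.

\subsection{The Previous Technique}

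The best published bounds for these problems come from the
\emph{shrink-and-bifurcate} technique of Ben Avraham \etal~\cite{BFKKS}. One
first finds an interval around $r^*$ with about $L$ critical values, and then
simulates the decision algorithm with an overhead of about $\sqrt L$. Chan and
Huang~\cite{CH} reduced the cost of the first stage to
$\OO(n^{4/3}/L^{2/3}+n)$ for planar distances, which gives the exponent $8/7$.
Their method is also the one used in the most recent work on these
problems~\cite{AKKS,KSS26}. Whatever the choice of $L$, one of the two stages
loses a polynomial factor.

\subsection{New Results}

We obtain the following bounds. All the algorithms are Las Vegas, and the
bounds hold both in expectation and with high probability (w.h.p.).

\begin{center}
\begin{tabular}{lll}
\hline
Graph & Chan and Huang~\cite{CH} & This paper\\
\hline
unweighted unit-disk & $\OO(n^{9/8})$ & $O(n\log n)$, optimal\\
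unweighted disk & $\OOO(n^{6/5})$ & $\OO(n)$\\
segment proximity & $\OO(n^{8/7})$, polynomial spread & $\OO(n)$, any spread\\
terrain visibility & $\OO(n^{8/7})$ & $\OO(n)$\\
weighted unit-disk & $\OO(n^{8/7})$ & $n\log^{O(1)}(n\Phi)$, spread $\Phi$\\
\hline
\end{tabular}
\end{center}

\begin{enumerate}
\item The last four rows come from one general reduction
(Section~\ref{sec:split}). We measure an interval by how much the $s$-to-$t$
distance changes across it, and never count critical values. Suppose that the
distances among a few random \emph{hubs}, truncated at $h$, are constant on
the interval. Then the truncated distances from a hub to almost all vertices
are constant too. The hub distances up to $2h$ are therefore determined by
small subgraphs, which we handle recursively.

\item For unweighted unit-disk graphs we halve the change in the distance in
\emph{linear} time (Section~\ref{sec:udg}). The doubling argument tolerates
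additive errors, and after a suitable reweighting only a constant number of
doublings is needed. The constant factor in the running time is very large.
\end{enumerate}

We do not remove the dependence on $\Phi$ in the last row. We also do not
treat the two remaining problems of~\cite{CH}, namely weighted disk graphs and
the discrete \Frechet{} distance with one-sided shortcuts.

Several ingredients have antecedents. Forming many small subproblems and
recursing on only a few is the idea of Chan's randomized optimization
technique~\cite{Chan}. Random hubs go back to Ullman and Yannakakis~\cite{UY},
and our use of them resembles Fineman's betweenness reduction~\cite{Fin}.
G\'orkiewicz and Karczmarz~\cite{GK} set aside vertices whose distance hardly
changes over an interval in their offline incremental shortest path algorithm.
Reweighting by potentials is classical~\cite{John}. The preprocessing in
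Section~\ref{sec:prep} adapts the grids and closest pairs of~\cite{CS,WZ,CH}.

\section{Gap Splitting}\label{sec:split}

Let $V$ be a set of $n$ objects. Each unordered pair $u,v$ has a
\emph{critical value} $\delta(u,v)$ and a length
$\ell_r(u,v)\in\{1,2,\ldots\}\cup\{\infty\}$. The length takes one value for
$r<\delta(u,v)$ and another, no larger, for $r\ge\delta(u,v)$. For an
unweighted graph $G_r$, the two values are $\infty$ and $1$.

An \emph{instance} $I=(X,\alpha,\beta,c)$ consists of a set $X\subseteq V$,
\emph{labels} $\alpha,\beta:X\to\{0,1,\ldots\}\cup\{\infty\}$, and a real
\emph{cap} $c$. Its \emph{size} is $|X|$. Its graph has the edges among $X$, a
new source $s_0$ and sink $t_0$, and arcs $s_0\to v$, $v\to t_0$, and
$s_0\to t_0$ of lengths $\alpha(v)$, $\beta(v)$, and $c$, for $v\in X$. We
write $d_r$ for distances in this graph and put $f_I(r)=d_r(s_0,t_0)$. This is
a finite, nonincreasing, right-continuous step function.

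Let $b^-$ denote a value infinitesimally smaller than $b$. The \emph{gap} of a
nonincreasing step function $f$ on an interval $J=(a,b]$ is
\[ \gap_J(f)=f(a)-f(b^-). \]
It depends only on the values of $f$ on $[a,b)$, and it cannot grow when $J$
shrinks. The gap of $I$ means the gap of $f_I$.

We assume a \emph{search oracle} that, given $X$, $\alpha$, and a parameter $r$
or $r^-$, returns the distances from $s_0$ to all of $X$ in $D(|X|)$ expected
time. For unweighted graphs, this is BFS in an induced subgraph with
prescribed starting times. Since lengths are symmetric, one call gives all
distances from, or to, any vertex of an instance. In particular it evaluates
$f_I$. We assume that $D(m)/m$ is nondecreasing and at least $1$, and that one
critical value can be computed in $O(D(1))$ time.

\begin{subproblem}[Gap splitting]\label{prb:split}
Given an instance $I$ and an interval $J=(a,b]$ with $K=\gap_J(f_I)>0$,
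partition $J$ into at most three intervals of the same form, on each of which
$I$ has gap at most $K/2$.
\end{subproblem}

Gap splitting suffices to solve the reverse shortest path problem.

\begin{lemma}\label{lem:top}
Let $r^*\in J=(a,b]$ and let $\lambda$ be a positive integer. Suppose that for
$r\in[a,b)$, the $\ell_r$-distance from $s$ to $t$ is at most $\lambda$ iff
$r\ge r^*$. Then $r^*$ can be found with $O(\log(\lambda+1))$ splittings and
evaluations of an instance of size $n$ and cap $\lambda+1$.
\end{lemma}
\begin{proof}
Take $X=V$ and $\alpha(s)=\beta(t)=0$, with all other labels infinite.
Repeatedly split $J$ and keep the piece containing $r^*$, which two
evaluations identify. The gap is an integer, initially at most $\lambda+1$.
When it reaches $0$, the current interval $(a,b]$ satisfies
$f_I(b^-)=f_I(a)>\lambda$, so $r^*=b$.
\end{proof}

To solve Subproblem~\ref{prb:split}, we search for the value
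\begin{equation}\label{eq:rho}
\rho=\min\{r: f_I(r)\le f_I(b^-)+K/2\}\in(a,b).
\end{equation}
One evaluation of $f_I$ decides whether $\rho\le r$.

\begin{lemma}\label{lem:mid}
If $(a',b']\subseteq J$ contains $\rho$ and $I$ has gap at most $K/2$ on it,
then cutting $J$ at $a'$ and $b'$ solves Subproblem~\ref{prb:split}.
\end{lemma}
\begin{proof}
Since $a'<\rho\le b'$, we have $f_I(a)-f_I(a')<K/2$ and
$f_I(b')-f_I(b^-)\le K/2$. These differences bound the gaps of the two outer
pieces.
\end{proof}

\subsection{Shrinking Many Gaps at Once}

Our recursion creates many instances, but only a few of them have to be split.

\begin{lemma}\label{lem:many}
Let $\rho\in J$ be any unknown value that has a decision oracle, and consider
$N$ instances with gaps at most $K$ on $J$. We can shrink $J$ around $\rho$
until all the gaps are at most $K/2^q$, in $O(q\log 2N)$ expected rounds. A
round uses at most three splittings, at most six decisions, and $O(1)$
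evaluations of each instance.
\end{lemma}
\begin{proof}
It suffices to treat $q=1$. Call an instance \emph{active} if its gap on the
current $J$ exceeds $K/2$. In each round, choose three active instances
uniformly and independently. Split $J$ once for each distinct chosen instance,
find the piece containing $\rho$, and replace $J$ by the intersection of these
pieces.

For the analysis, imagine that every active instance $i$ was split before the
choice was made, and let $(a_i,b_i]$ be its piece containing $\rho$. Instance
$i$ stays active only if $a_i$ is strictly larger than the three chosen left
endpoints, or $b_i$ is strictly smaller than the three chosen right endpoints.
For a uniformly random active $i$, each event has probability at most $1/4$,
by symmetry among the four choices. So each round at least halves the expected
number of active instances, and more than $j$ rounds are needed with
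probability at most $N/2^j$.
\end{proof}

\subsection{Hubs and Doubling}\label{sec:double}

Let $k$ be a large integer. Fix an instance $I$ of size $m>k$ and an unknown
$\rho\in J=(a,b]$ for which a decision takes $O(D(m))$ time.

A \emph{potential} is a real function $\pi$ on $X\cup\{s_0,t_0\}$ such that
every arc $x\to y$ has length at least $\pi(y)-\pi(x)$ for all $r\in[a,b)$. An
edge counts as two arcs. Given $\pi$, define the \emph{reduced} distances and
their truncations by
\[ \dhat_r(x,y)=d_r(x,y)+\pi(x)-\pi(y)\ge 0,\qquad
   e^h_{xy}(r)=\min\{\dhat_r(x,y),\,h\}. \]
The general algorithm uses only $\pi=0$ and, below, $\eta=0$. The full
generality is needed in Section~\ref{sec:udg}.

Draw a sample $S$ of $k^2$ \emph{hubs} from $X$, uniformly and independently.
A \emph{hub pair} is a pair $(x,y)$ with $x\in S\cup\{s_0\}$ and
$y\in S\cup\{t_0\}$. Call $J$ \emph{$(h,\eta)$-stable} if
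$\gap_J(e^h_{xy})\le\eta$ for every hub pair. For a hub pair, let
\[ A_{xy}=\{v\in X:\ \gap_J(e^h_{xv})>2\eta\ \text{ or }\
   \gap_J(e^h_{vy})>2\eta\}. \]

\begin{lemma}\label{lem:sample}
Suppose that $I,\pi,\rho,h,\eta$ are fixed before $S$ is drawn. With
probability $1-O(k^2e^{-k/2})$, every $(h,\eta)$-stable interval containing
$\rho$ has $|A_{xy}|\le 2m/k$ for all hub pairs.
\end{lemma}
\begin{proof}
Let $x$ be $s_0$ or one of the samples, and condition on its value. For
$a<\rho\le b$, define
\[ F_a=\{v\in X: e^h_{xv}(a)-e^h_{xv}(\rho^-)>\eta\},\qquad
   F'_b=\{v\in X: e^h_{xv}(\rho^-)-e^h_{xv}(b^-)>\eta\}. \]
The sets $F_a$ form a chain under inclusion, and so do the sets $F'_b$. In
each chain, consider the smallest set with more than $m/(2k)$ elements, if
there is one. The other samples miss it with probability at most
$(1-\frac1{2k})^{k^2-1}=O(e^{-k/2})$. Assume that this happens for neither
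chain.

If $(a,b]$ is stable, then $F_a$ and $F'_b$ contain no hub, so each has at
most $m/(2k)$ elements. Every $v$ with $\gap_{(a,b]}(e^h_{xv})>2\eta$ lies in
one of them. The same argument applies to $y$, and a union bound over the
$O(k^2)$ choices finishes the proof.
\end{proof}

For a hub pair $(x,y)$, a number $h'>0$, and $Y\subseteq X$, the
\emph{restriction} $I[x,y,h',Y]$ is the instance on $Y$ with
\[ \alpha(v)=d_a(x,v),\qquad \beta(v)=d_a(v,y),\qquad
   c=\min\{d_a(x,y),\ h'+\pi(y)-\pi(x)\}, \]
where the distances are taken in $I$. Let
$\varphi_Y=f_{I[x,y,h',Y]}+\pi(x)-\pi(y)$. Since $d_r\le d_a$ for $r\ge a$,
the triangle inequality gives
\begin{equation}\label{eq:lower}
0\le e^{h'}_{xy}(r)\le\varphi_Y(r)\le h'\qquad\text{for all } r\in[a,b).
\end{equation}
Partition $X$ arbitrarily into $X_1,\ldots,X_k$, each of size at most
$\lceil m/k\rceil\le 2m/k$, and put $Y_{ij}=A_{xy}\cup X_i\cup X_j$.

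\begin{lemma}\label{lem:compress}
If $0<h'\le 2h-4\eta$, then
$\min_{i,j}\varphi_{Y_{ij}}(r)\le e^{h'}_{xy}(r)+4\eta$ for all $r\in[a,b)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lower} we may assume that $\dhat_r(x,y)<h'$. Take a shortest path
from $x$ to $y$ at parameter $r$. If it is the arc $s_0\to t_0$, the cap gives
the claim. Otherwise let $v_1,\ldots,v_p$ be its vertices in $X$, in order.

Call $v_l$ \emph{early} if $\dhat_r(x,v_l)<h'/2$, and \emph{late} otherwise.
Reduced lengths are nonnegative, so the early vertices form a prefix. A late
vertex has $\dhat_r(v_l,y)<h'/2$. Let $u$ be the last early vertex outside
$A_{xy}$, or $v_1$ if there is none. Let $w$ be the first late vertex outside
$A_{xy}$, or $v_p$ if there is none. Then $u$ does not come after $w$, and
every vertex strictly between them lies in $A_{xy}$.

We claim that $d_a(x,u)\le d_r(x,u)+2\eta$. If $u=v_1$, the path from $x$ to
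$u$ is empty or a single arc from $s_0$, and its length does not depend on
$r$. Otherwise $u$ is early and outside $A_{xy}$, so
\[ e^h_{xu}(a)\le \dhat_r(x,u)+2\eta<h'/2+2\eta\le h. \]
Hence $e^h_{xu}(a)=\dhat_a(x,u)$, and the claim follows. Symmetrically,
$d_a(w,y)\le d_r(w,y)+2\eta$.

Choose $i,j$ with $u\in X_i$ and $w\in X_j$. The subpath from $u$ to $w$ lies
in $Y_{ij}$, so the restriction to $Y_{ij}$ has a source-to-sink path of
length at most $d_r(x,y)+4\eta$.
\end{proof}

Algorithm~\ref{alg:double} combines these lemmas.

\begin{algorithm}[ht]
\caption{Doubling step}\label{alg:double}
\KwIn{an $(h,\eta)$-stable interval $J\ni\rho$, and $0<h'\le 2h-4\eta$}
Compute $A_{xy}$ for every hub pair, and \emph{fail} if some $|A_{xy}|>2m/k$\;
Build $I[x,y,h',A_{xy}\cup X_i\cup X_j]$ for all hub pairs and all $i,j$\;
Shrink $J$ by Lemma~\ref{lem:many} until all these instances have gap at most
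$\eta$\;
\end{algorithm}

\paragraph{Correctness.}
If the step does not fail, the new interval $(a',b']$ is $(h',5\eta)$-stable.
Indeed, by~\eqref{eq:lower} and Lemma~\ref{lem:compress},
\[ e^{h'}_{xy}(a')\le\min_{i,j}\varphi_{Y_{ij}}(a')
 \le\min_{i,j}\varphi_{Y_{ij}}(b'^-)+\eta\le e^{h'}_{xy}(b'^-)+5\eta. \]

\paragraph{Running time.}
Let $T(m)$ bound the expected time to split an instance of size at most $m$.
Lines 1--2 take $O(k^2)$ oracle calls and $O(k^6m)$ further time. They produce
$O(k^6)$ instances of size at most $6m/k$, with gaps at most $h'$
by~\eqref{eq:lower}. If $q\ge1$ halvings suffice to bring these gaps down to
$\eta$, the expected time of the step is
\begin{equation}\label{eq:step}
O\bigl(q\log k\cdot(T(6m/k)+k^6D(m))\bigr),
\end{equation}
where the hidden constant does not depend on $k$.

\subsection{The General Algorithm}

\begin{theorem}\label{thm:general}
Let $U\ge2$ be a power of two. For instances of size $m$ with an integer cap
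in $[0,U]$, Subproblem~\ref{prb:split} can be solved in
$O(D(m)\log^{O(1)}U)$ expected time. Consequently, in the setting of
Lemma~\ref{lem:top}, $r^*$ can be found in $O(D(n)\log^{O(1)}(\lambda+1))$
expected time.
\end{theorem}
\begin{proof}
Let $k=\lceil c_1\log^3U\rceil$ for a large constant $c_1$, and define $\rho$
by~\eqref{eq:rho}. We find a subinterval containing $\rho$ on which $I$ has
gap $0$, and apply Lemma~\ref{lem:mid}. If $m\le k$, a binary search among all
critical values does this in $O(k^2D(m))$ time.

Otherwise, set $\pi=0$ and draw the hubs. A path of length less than $1$ uses
no edge within $X$, so $J$ is $(1,0)$-stable. Run Algorithm~\ref{alg:double}
with $\eta=0$ and $h'=2h$, for $h=1,2,4,\ldots,U/2$. The final interval is
$(U,0)$-stable, and $e^U_{s_0t_0}=f_I$, as required. If a step fails, we start
over with new hubs. By Lemma~\ref{lem:sample}, this happens with probability
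$O(k^2e^{-k/2}\log U)\le1/2$.

All the restrictions again have integer caps in $[0,U]$. Their gaps are
integers, so $q=\log U+1$ halvings make them zero. By~\eqref{eq:step},
\[ T(m)\le c_0\log^2U\log k\cdot\bigl(T(6m/k)+k^6D(m)\bigr) \]
for a constant $c_0$ independent of $c_1$. For large $c_1$, the leading factor
is at most $k/12$. Since $D(m)/m$ is nondecreasing, the recurrence solves to
$T(m)=O(k^7D(m))$.
\end{proof}

\begin{theorem}\label{thm:appl}
The reverse shortest path problem has Las Vegas algorithms with the following
running times, in expectation and w.h.p.:
\begin{enumerate}
\item[(a)] $\OO(n)$ for unweighted disk graphs, segment proximity graphs, and
visibility graphs over 1.5-dimensional terrains;
\item[(b)] $n\log^{O(1)}(n\Phi)$ for weighted unit-disk graphs on point sets
of spread $\Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), we may assume $\lambda\le n$. Start with $J=(-1,b]$, where $b$ is the
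diameter of a bounding box of the input. Appendix~\ref{app:oracles} gives
search oracles with $D(m)=m\log^{O(1)}n$, so Theorem~\ref{thm:general}
applies. Part (b) is proved in Appendix~\ref{app:weighted}. For the
high-probability bounds, restart whenever the running time exceeds twice the
bound on its expectation. This costs one more logarithmic factor.
\end{proof}

\section{Reverse Shortest Path in Unweighted Unit-Disk Graphs}\label{sec:udg}

We now solve Subproblem~\ref{prb:split} in linear expected time for unit-disk
graphs. For this, $k$ must be a constant, so the number of doubling steps may
depend only on $k$.

\subsection{Preprocessing and the Search Oracle}\label{sec:prep}

We use two results of Chan and Skrepetos~\cite{CS}, both for points presorted
by $x$ and by $y$. First, we can decide whether $r^*\le r$ in $O(n)$ time.
Second, given red and blue points separated by an axis-parallel line, we can
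find in linear time all blue points within distance $r$ of some red point.

Let $r_0$ be the length of the longest edge on the $s$-to-$t$ path in a
Euclidean minimum spanning tree of $P$. Then $r_0\le r^*\le|st|\le nr_0$, so
$O(\log n)$ decisions give a value $a_0$ with $r^*\in(a_0,2a_0]$. Discard the
points farther than $2na_0$ from $s$, and locate the others in a grid of side
$a_0/2$ by binary search.

Each cell has $O(1)$ cells within distance $2a_0$. For each such pair of
distinct nonempty cells, compute the closest pair of points between them,
using Voronoi diagrams. A binary search gives an interval
$J_0\subseteq(a_0,2a_0]$ that contains $r^*$ and has none of these
closest-pair distances in its interior. All of this takes $O(n\log n)$ time.

Call two cells \emph{linked} if they are equal or their closest-pair distance
is at most the left endpoint of $J_0$. The links are fixed from now on. We
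allow an instance to declare some of its points \emph{inert}, and define
\[ \ell_r(u,v)=\begin{cases}
\infty&\text{if the cells of $u$ and $v$ are not linked,}\\
1&\text{if they are linked, $|uv|\le r$, and neither point is inert,}\\
3&\text{otherwise.}\end{cases} \]
Restrictions inherit their inert points, so Section~\ref{sec:double} applies
unchanged.

Write $J_0=(a,b]$ and let $r\in[a,b)$. Every edge of $G_r(P)$ joins linked
cells. Conversely, two points in linked cells are within three hops in
$G_r(P)$, through the closest pair. So on $P$, with no inert points, the
$\ell_r$-distances equal the distances in $G_r(P)$, and Lemma~\ref{lem:top}
applies.

The edges of length $3$ are useful because they survive in every subset of
$P$. In \emph{every} instance,
\begin{equation}\label{eq:three}
d_r(u,v)\le 3\,d_{r'}(u,v)\qquad\text{for all $u,v\in X$ and all $r,r'$.}
\end{equation}

We store an instance as a list of its nonempty cells, with their links and
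with their points sorted by $x$ and by $y$. A restriction obtains these lists
from its parent by a linear scan.

\begin{lemma}\label{lem:linear}
These instances have a search oracle with $D(m)=O(m)$.
\end{lemma}
\begin{proof}
Treat each connected component of linked nonempty cells separately. If it has
$m'$ points and smallest label $\alpha_0<\infty$, then all its distances lie
in $[\alpha_0,\alpha_0+3m']$. We can thus ignore larger labels and run
Dijkstra's algorithm with $O(m')$ buckets.

Let $F$ be the set of points at distance $i$. For each cell $\sigma$ meeting
$F$ and each cell $\sigma'$ linked to it, offer the value $i+3$ to all points
of $\sigma'$. Offer $i+1$ to the non-inert points of $\sigma'$ that are within
distance $r$ of a non-inert point of $F\cap\sigma$. This test is trivial if
$\sigma'=\sigma$. Otherwise it takes time linear in the sizes of the two cells
by~\cite{CS}. A parameter $r^-$ is handled symbolically.

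Distances within a cell differ by at most $3$, so each cell meets at most four
sets $F$. Since each cell has $O(1)$ links, the total time is $O(m)$.
\end{proof}

\subsection{Choosing the Potential}

For the rest of the section, let $I$, $J=(a,b]\subseteq J_0$, and $K$ be the
input to Subproblem~\ref{prb:split}. Put $z(v)=d_{b^-}(s_0,v)$, and discard
the points with $z(v)=\infty$, which does not change $f_I$. If at most $k$
points remain, we use binary search as before. So assume that $m>k$, and let
\[ g=\frac{K}{1000k}. \]

By linear-time selection, find $z_1\le\cdots\le z_k$, where $z_i$ has rank
$\lceil im/k\rceil$ among the values $z(v)$. Each component of
$\mathbb R\setminus\{z_1,\ldots,z_k\}$ then contains $z(v)$ for at most $m/k$
points $v$. Let
\[ W=\bigcup_{i=1}^k[z_i-2g,\ z_i+2g],\qquad
   \mu(\zeta)=|W\cap(-\infty,\zeta]|, \]
where $|\cdot|$ denotes total length. Note that $|W|\le4kg\le K/4$. Define
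\[ \pi(s_0)=0,\qquad \pi(v)=z(v)-\mu(z(v))\quad(v\in X),\qquad
   \pi(t_0)=f_I(b^-)-|W|. \]
This is a potential. For edges, $|z(u)-z(v)|\le\ell_r(u,v)$ when $r<b$, and
$\zeta\mapsto\zeta-\mu(\zeta)$ is $1$-Lipschitz. For the other arcs, use
$z(v)\le\alpha(v)$, $f_I(b^-)\le z(v)+\beta(v)$, $f_I(b^-)\le c$, and
$0\le\mu\le|W|$.

The reduced distance from $s_0$ to $t_0$ is at most $K+|W|=O(kg)$. Thus
$O(\log k)$ doubling steps will suffice if we can start at $h=g$. For this we
need to understand the balls
\[ B_x=\{v\in X:\ \dhat_{b^-}(x,v)<g\},\qquad x\in X\cup\{s_0\}. \]
Call a subset of $X$ \emph{heavy} if it has more than $m/k$ points, and
\emph{light} otherwise.

\begin{lemma}\label{lem:ball}
If $B_x$ is heavy, then $x\in X$ and $d_{b^-}(x,v)<g$ for all $v\in B_x$.
\end{lemma}
\begin{proof}
We have $\dhat_{b^-}(s_0,v)=\mu(z(v))$ and $\mu(z_1)=2g$. So every
$v\in B_{s_0}$ has $z(v)<z_1$, and $B_{s_0}$ is light.

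Now let $x\in X$ and $v\in B_x$, and let $M$ be the closed interval between
$z(x)$ and $z(v)$. Then $d_{b^-}(x,v)\ge|M|$ and
$|\pi(x)-\pi(v)|=|M\setminus W|$. Hence $|M\cap W|\le\dhat_{b^-}(x,v)<g$.

Suppose that $z(x)$ is at distance at least $g$ from every $z_i$. Then $M$
contains no $z_i$, since otherwise $|M\cap W|\ge g$. This holds for every
$v\in B_x$, so $B_x$ is light. In the remaining case,
$[z(x)-g,z(x)+g]\subseteq W$. Then $|M\cap W|<g$ forces $M\subseteq W$, so
$\pi(v)=\pi(x)$ and $d_{b^-}(x,v)=\dhat_{b^-}(x,v)<g$.
\end{proof}

\subsection{Heavy vs.\ Light Balls}

Light balls can be handled recursively. A shortest path has few vertices in
heavy balls, so there we can afford to ignore the dependence on $r$.

Draw a second sample $S_0$ of $k^2$ points from $X$, independently of the hubs
$S$. For $p\in S_0$, let $C_p=\{v\in X: d_{b^-}(p,v)<2g\}$. Let $Z$ be the
union of the heavy sets $C_p$, and obtain $I'$ from $I$ by making all points
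of $Z$ inert. Lengths only increase, so $\pi$ is also a potential for $I'$.
The balls $B_x$ continue to refer to $I$.

\begin{lemma}\label{lem:inert}
\leavevmode
\begin{enumerate}
\item[(a)] $f_I(r)\le f_{I'}(r)\le f_I(r)+K/4$ for all $r\in[a,b)$.
\item[(b)] With probability at least $1-k^2e^{-k}$, every heavy ball $B_x$
with $x\in S\cup\{s_0\}$ lies in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Assume $Z\ne\emptyset$. A heavy set has at least two points, so $2g>1$.
Take a maximal family of pairwise disjoint heavy sets $C_p$. It has fewer than
$k$ members. Every point of $Z$ can be assigned to one of their centers at
$d_{b^-}$-distance less than $6g$. By~\eqref{eq:three}, two points assigned to
the same center have $d_r$-distance less than $36g$.

Edges have length at least $1$, so a shortest $s_0$-to-$t_0$ path of $I$ at
parameter $r$ contains at most $36g+1\le38g$ points assigned to each center.
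Making one point inert lengthens the path by at most $4$. The total increase
is at most $152kg<K/4$.

(b) Fix $S$. The sample $S_0$ misses a given heavy ball $B_x$ with probability
at most $(1-1/k)^{k^2}\le e^{-k}$. If $p\in S_0\cap B_x$, then
$B_x\subseteq C_p$ by Lemma~\ref{lem:ball} and the symmetry of distances
within $X$. Thus $C_p$ is heavy and $B_x\subseteq Z$.
\end{proof}

\subsection{Splitting in Linear Time}

Let $L=\lceil\log_{3/2}(2000k)\rceil$, and for $i=0,\ldots,L$ put
\[ h_i=(3/2)^ig,\qquad \eta_i=5^{i-L}g/8. \]
Then $h_L\ge2K$. Also $\eta_i\le h_i/8$, so $h_{i+1}\le2h_i-4\eta_i$.
Algorithm~\ref{alg:linear} gives the full procedure. It shrinks $J$ around the
value $\rho$ of~\eqref{eq:rho}, which is defined by $I$ and not by $I'$. After
a failure, we start over with the original interval and new samples.

\begin{algorithm}[ht]
\caption{Gap splitting for unit-disk graphs}\label{alg:linear}
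Compute $\pi$, draw $S_0$ and $S$, and construct $I'$\;
\emph{Fail} if some heavy ball $B_x$ with $x\in S\cup\{s_0\}$ is not contained
in $Z$\;
Build $I'[x,y,g,B_x]$ for every hub pair $(x,y)$ with $B_x$ light\;
Shrink $J$ by Lemma~\ref{lem:many} until all these instances have gap at most
$\eta_0$\;
\For{$i=0,\ldots,L-1$}{
  Run Algorithm~\ref{alg:double} on $I'$ with
  $(h,h',\eta)=(h_i,h_{i+1},\eta_i)$\;}
\Return the endpoints of the current interval\;
\end{algorithm}

\paragraph{Correctness.}
Here stability and the functions $e^h_{xy}$ refer to $I'$, and $a,b$ are the
original endpoints. Consider a hub pair $(x,y)$ and $r\in[a,b)$. A path from
$x$ in $I'$ of reduced length less than $g$ has all its vertices of $X$ in
$B_x$. If $B_x$ is heavy, these vertices are inert. The length of the path
then does not depend on $r$, so $e^g_{xy}$ is constant on $[a,b)$. If $B_x$ is
light, the path is represented in the restriction to $B_x$, so
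$\varphi_{B_x}=e^g_{xy}$ on $[a,b)$ by~\eqref{eq:lower}.

The interval is therefore $(h_0,\eta_0)$-stable after line~4, and
$(h_L,\eta_L)$-stable at the end. By Lemma~\ref{lem:inert}(a), the reduced
distance from $s_0$ to $t_0$ in $I'$ is
\[ f_{I'}(r)-f_I(b^-)+|W|\le K+K/4+K/4<h_L. \]
So the truncation has no effect on this pair, and $I'$ has gap at most
$\eta_L\le K/4$ on the final interval. By Lemma~\ref{lem:inert}(a) again, $I$
has gap at most $K/2$ there, and Lemma~\ref{lem:mid} applies.

\paragraph{Running time.}
The instance $I'$, the potential, the value $\rho$, and all $h_i,\eta_i$ are
independent of $S$. By Lemmas~\ref{lem:sample} and~\ref{lem:inert}(b), the
failure probability is $O(k^2e^{-k/2}\log k)$, which is at most $1/2$ for
large $k$.

Lines 1--3 take $O(k^4m)$ time. Line~4 and each of the $O(\log k)$ doubling
steps obey the bound~\eqref{eq:step}, with
$q=\lceil\log(h_L/\eta_0)\rceil=O(\log k)$. Hence
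\[ T(m)\le c_0\log^3k\cdot\bigl(T(6m/k)+k^6m\bigr), \]
where $c_0$ does not depend on $k$. Fix a constant $k$ large enough that also
$c_0\log^3k\le k/12$. Then $T(m)=O(m)$.

\begin{theorem}\label{thm:udg}
The reverse shortest path problem in unweighted unit-disk graphs has a Las
Vegas algorithm that runs in $O(n\log n)$ time, in expectation and w.h.p. This
is optimal in the algebraic computation tree model.
\end{theorem}
\begin{proof}
We may assume $\lambda\le n$. After the preprocessing, Lemma~\ref{lem:top}
asks for $O(\log n)$ splittings, each of $O(n)$ expected time. Abort and
repeat a splitting whenever it exceeds twice this bound. Each attempt takes
$O(n)$ time and succeeds with probability at least $1/2$, so $O(\log n)$
attempts in total suffice w.h.p., by a Chernoff bound.

The lower bound is the standard one for the maximum gap problem. Put the
points on a line with $s=0$, $t=n-1$, and $\lambda=n-1$. Then $r^*\le1$ iff
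the other points are a permutation of $1,\ldots,n-2$. These inputs are
$(n-2)!$ isolated points. By Ben-Or's counting argument~\cite{BenOr}, the
leaves of depth at most $j$ in a correct tree accept at most $2^{O(j+n)}$ of
them. Every correct tree thus has average depth $\Omega(n\log n)$ on these
inputs, and the same bound follows for Las Vegas algorithms.
\end{proof}

\appendix

\section{Search Oracles for Disks, Segments, and Terrains}\label{app:oracles}

We check that known data structures provide the oracles used in
Theorem~\ref{thm:appl}(a). There are no edges for $r<0$, and a parameter $r^-$
is handled symbolically.

It suffices to maintain the undiscovered vertices of $X$ under deletions, with
queries that return an undiscovered neighbor of a given discovered vertex, if
there is one. We sort the labels and process the nonempty levels in increasing
order. At level $i$, we first add the undiscovered vertices with label $i$.
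Then we move all undiscovered neighbors of the level to level $i+1$. This
takes $O(m)$ queries and deletions.

\paragraph{Disks.}
Kaplan \etal~\cite{KMRSS} maintain planar points for additively weighted
Euclidean nearest neighbor queries, in polylogarithmic amortized expected time
per operation. We weight each center by minus its radius, and test whether the
nearest disk is adjacent.

\paragraph{Segments.}
Agarwal \etal~\cite{AKKS} maintain pairwise disjoint segments under
insertions, deletions, and nearest-segment queries, in polylogarithmic
amortized time per operation. The queries must come from a set of pairwise
disjoint segments and must avoid the segments currently stored. Both
conditions hold here, since our queries are discovered input segments.

\paragraph{Terrains.}
We follow the divide-and-conquer approach of Katz \etal~\cite{KSS24}, arranged
so that a call on $m$ points takes $m\log^{O(1)}n$ time. Make the input points
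vertices of the terrain. Build, once, a balanced tree of vertical slabs with
one vertex in the interior of each leaf, and store the upper hull of the
terrain in each slab. This takes $\OO(n)$ time. The critical value
$\delta(p,q)$ is the largest height of the terrain above the segment $pq$. It
is found by searching $O(\log n)$ hulls.

Given $X$ and $r$, consider a slab that contains points of $X$, and let
$\Lambda$ be its dividing line. For each such point $p$, let $y_p$ be the
lowest point of $\Lambda$ visible from the tip of $p$, and let $\gamma_p$ be
the line through the tip and $y_p$. These are found from tangents to
$O(\log n)$ hulls.

Let $p$ and $q$ be on opposite sides of $\Lambda$. Their tips see each other
iff the segment between the tips crosses $\Lambda$ on or above both $y_p$ and
$y_q$. If $y_q$ is not above $y_p$, this says that the tip of $q$ is on or
above $\gamma_p$. Otherwise it says that the tip of $p$ is on or above
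$\gamma_q$.

On each side of $\Lambda$, we therefore build a range tree ordered by $y_q$.
Each canonical subset keeps the upper hull of its tips and the lower envelope
of its lines, with polylogarithmic deletion and query time~\cite{OvL}. Each
operation involves $O(\log^2n)$ canonical subsets.

\section{Weighted Unit-Disk Graphs}\label{app:weighted}

We prove Theorem~\ref{thm:appl}(b). Scale $P$ so that all pairwise distances
lie in $[1,\Phi]$. Assume $\lambda\ge|st|$, so that $r^*$ exists and lies in
$[1,\Phi]$. The decision problem takes $O(n\log^2n)$ time~\cite{WX}. Let
$\theta=1/(100\Phi)$ and $\varepsilon=\theta/n$. Define
$\ell_r(u,v)=\lceil|uv|/\varepsilon\rceil$ if $|uv|\le r$, and
$\ell_r(u,v)=\infty$ otherwise. Each rounding takes $O(\log(n\Phi))$
comparisons.

\paragraph{The search oracle.}
We run Dijkstra's algorithm as Cabello and \Jejcic~\cite{CJ} do. Among settled
points $u$ not yet discarded and unsettled points $v$, maintain the pair
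minimizing $\varepsilon\,d_r(s_0,u)+|uv|$. This additively weighted
bichromatic closest pair can be maintained in polylogarithmic amortized
expected time~\cite{KMRSS}.

If $|uv|>r$, then $u$ has no unsettled neighbor, and we discard it. Otherwise,
since rounding is monotone, $uv$ gives the least tentative distance over all
edges. We then settle either $v$ or the unsettled point of least label,
whichever has the smaller value. If there is no pair, we settle the latter.
Hence $D(m)=m\log^{O(1)}(n\Phi)$.

\paragraph{Approximating the distances.}
Bisect with the decision algorithm until $J\ni r^*$ has length at most
$\theta$. Let $U$ be the least power of two exceeding
$n\lceil\Phi/\varepsilon\rceil$. For each $v\in P$, form the instance with cap
$U$ that measures the distance from $s$ to $v$. One oracle call evaluates all
$n$ instances. By Lemma~\ref{lem:many} with $\rho=r^*$ and
Theorem~\ref{thm:general}, we can make all their gaps zero in
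$n\log^{O(1)}(n\Phi)$ expected time.

Let $(a,b]$ be the resulting interval, and suppose that $r^*\ne b$. Then the
rounded distances at $a$ and at $r^*$ agree. Let $d(v)$ be the true weighted
distance from $s$ to $v$ in $G_{r^*}(P)$. Multiplying the rounded distances by
$\varepsilon$, we obtain for every reachable $v$ an estimate with
$d(v)\le\dd(v)\le d(v)+\theta$.

\paragraph{Recovering $r^*$.}
For each integer $j$, let
\[ R_j=\{p: j\theta\le\dd(p)<(j+1)\theta\},\qquad
   Q_j=\{q: |\dd(q)-b-j\theta|\le2\theta\}. \]
These sets have total size $O(n)$. For $p\in R_j$ and $q\in Q_j$ we have
$d(q)-d(p)\ge r^*-4\theta$. Therefore $|pq|\ge r^*-4\theta$, whether or not
$pq$ is an edge.

By the minimality of $r^*$, a shortest $s$-to-$t$ path in $G_{r^*}(P)$ has an
edge $uv$ with $|uv|=r^*$ and $d(v)=d(u)+r^*$. Choose $j$ with $u\in R_j$.
Then $v\in Q_j$. If a third point $p\in R_j$ lay in the closed disk with
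diameter $uv$, we would have
\[ |pv|^2\le(r^*)^2-|pu|^2\le(r^*)^2-1<(r^*-4\theta)^2, \]
a contradiction. Symmetrically, the disk contains no third point of $Q_j$. So
$uv$ is an edge of every Delaunay triangulation of $R_j\cup Q_j$.

Thus $r^*$ is either $b$ or the length of one of $O(n)$ Delaunay edges, which
we compute in $O(n\log n)$ time. A binary search with the decision algorithm
finds it.

\end{document}
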